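\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dif}{\mathrm{d}}
\renewcommand{\hat}{\widehat}
\renewcommand{\phi}{\varphi}

\title{A short proof of the Batchelor lower bound\\ on constant-width annuli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Cooperman and Rowan showed that a passive scalar forced by white noise and stirred by a smooth, exponentially mixing velocity carries the Fourier mass predicted by Batchelor on most annuli of a fixed width. We give a short proof, which splits the velocity into two parts and applies one elementary flux bound to each. The proof needs less regularity and only a first moment of the velocity. We also show that radii smaller than the width, which the original proof does not treat, have to be excluded from the statement.
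\end{abstract}

\section{Introduction}

This note concerns the long-time power spectrum of the passive scalar $\psi^\nu_t$ solving
\begin{equation}
\label{eq:forced}
\begin{cases}
\dif\psi^\nu_t + (u_t\cdot\nabla\psi^\nu_t-\nu\Delta\psi^\nu_t)\,\dif t = g\,\dif W_t,\\
\psi^\nu_0=0,
\end{cases}
\end{equation}
on $\T^d=\R^d/\Z^d$. Here $u_t$ is a random incompressible velocity and $W_t$ is an independent standard Brownian motion.

Batchelor's prediction~\cite{Bat59} is that $\E|\hat\psi^\nu_t(k)|^2\approx|k|^{-d}$ at large times when $1\ll|k|\ll\nu^{-1/2}$. For exponentially mixing velocities, Bedrossian, Blumenthal, and Punshon-Smith~\cite{BBPS22} verified the prediction summed over balls. Cooperman and Rowan~\cite{CR25} then replaced balls by annuli of constant width $h$, proving that
\begin{equation}
\label{eq:annulus}
\lim_{t\to\infty}\sum_{r\le|k|\le r+h}\E|\hat\psi^\nu_t(k)|^2\gtrsim\frac hr
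\end{equation}
outside a set of radii of quantitatively small logarithmic density.

We give a simpler proof of their density estimate, stated below as Theorem~\ref{thm:general}. The main observation is that the density of exceptional radii is at most a constant times the expected distance from $u_0$ to a bounded, band-limited field. This is Theorem~\ref{thm:approx}, and it follows from two uses of the flux bound in Theorem~\ref{thm:flux}. No result of~\cite{CR25} is used in the proofs.

\subsection{Setting and assumptions}

We work in the setting of~\cite{CR25}. The velocity $u$ is divergence-free, stationary in time, and almost surely in $L^1_{\mathrm{loc},t}W^{1,\infty}_x$. The profile $g$ is real, has mean zero, and satisfies $\|g\|_{L^2}=1$. The diffusivity is small, say $0<\nu\le\frac12$. For $E\subseteq[0,\infty)$, let $\Pi_E$ be the projection onto the Fourier modes $e^{2\pi ik\cdot x}$ with $|k|\in E$. We write $\Pi_{<s}$ for $\Pi_{[0,s)}$, and similarly for other inequalities. Set
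\[
N_0:=\inf\{s\ge1:\|\Pi_{\ge s}g\|_{L^2}^2\le\tfrac14\}.
\]
Let $\phi_t=\phi^\nu_t$ solve the unforced equation
\begin{equation}
\label{eq:unforced}
\partial_t\phi_t+u_t\cdot\nabla\phi_t=\nu\Delta\phi_t,\qquad\phi_0=g,
\end{equation}
so that $\|\phi_t\|_{L^2}\le1$ by the energy identity. The mixing hypothesis is that, for some $K\ge1$ and $\gamma>0$ independent of $\nu$,
\begin{equation}
\label{eq:mix}
\E\|\phi_t\|_{H^{-1}}^2\le Ke^{-\gamma t}\qquad\text{for all }t>0.
\end{equation}
Constants $C$ depend only on $K,\gamma,N_0,d$.

The long-time mass on a set of radii $E$ is
\begin{equation}
\label{eq:mass}
m^\nu(E):=\sum_{|k|\in E}\lim_{t\to\infty}\E|\hat\psi^\nu_t(k)|^2=\E\int_0^\infty\|\Pi_E\phi_t\|_{L^2}^2\,\dif t.
\end{equation}
To see the second equality, write $\psi^\nu_t=\int_0^tS_{\tau,t}g\,\dif W_\tau$, where $S_{\tau,t}$ is the solution operator of~\eqref{eq:unforced}. By stationarity, $S_{\tau,t}g$ has the law of $\phi_{t-\tau}$. The It\^o isometry, conditionally on $u$, therefore gives $\E|\hat\psi^\nu_t(k)|^2=\int_0^t\E|\hat\phi_\tau(k)|^2\,\dif\tau$.

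\subsection{Main results}

As in~\cite{CR25}, the bad radii at width $h>0$ and level $\alpha>0$, and the logarithmic density on $[N_0,R]$, are
\[
B^\nu_{h,\alpha}:=\Big\{r\ge1:m^\nu([r,r+h])\le\frac{\alpha h}r\Big\},
\qquad
\mu_{N_0,R}(E):=\frac1{\log(R/N_0)}\int_{E\cap[N_0,R]}\frac{\dif r}r.
\]

\begin{theorem}
\label{thm:general}
Let $h,\alpha>0$, $p\ge1$, $q\ge2$, and
\begin{equation}
\label{eq:range}
C\le R\le\frac{\nu^{-1/2}}{C(\log\nu^{-1})^{1/2}}.
\end{equation}
Then
\begin{equation}
\label{eq:general}
\mu_{N_0,R}\big(B^\nu_{h,\alpha}\cap[h,\infty)\big)\le C^qh^{2-q}\alpha^{-1}+C^p\,\E\|u_0\|_{C^{q+(d+1)/2}}^p\,\alpha^{p-1}.
\end{equation}
If $\|u_0\|_{C^{q+(d+1)/2}}\le D$ almost surely, then
\begin{equation}
\label{eq:as}
\mu_{N_0,R}\big(B^\nu_{h,C^{-1}D^{-1}}\cap[h,\infty)\big)\le C^qh^{2-q}D.
\end{equation}
\end{theorem}

\begin{remark}
\label{rem:correction}
This is~\cite[Theorem 1.1]{CR25}, with $C^p$ in place of $C^{p+q}$ and with one necessary correction. The statement there omits the intersection with $[h,\infty)$, although its proof assumes $r\ge h$. Without the intersection the statement is false, as we show in Subsection~\ref{ss:necessity}. To count all radii, one adds
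\begin{equation}
\label{eq:extra}
\mu_{N_0,R}([1,h])\le\frac{\log_+(h/N_0)}{\log(R/N_0)}
\end{equation}
to the right-hand sides of~\eqref{eq:general} and~\eqref{eq:as}. This term is asymptotically sharp as $h\to\infty$. For fixed $h$ it vanishes as $R\to\infty$, so the conclusion~\eqref{eq:annulus} of~\cite{CR25} is unaffected.
\end{remark}

Theorem~\ref{thm:general} is a consequence of a bound with no exponents in it. For a vector field $v$, define the seminorm
\[
\|v\|_\A:=\sum_{l\in\Z^d}|l|\,|\hat v(l)|.
\]

\begin{theorem}
\label{thm:approx}
Let $h,\alpha>0$, let $R$ satisfy~\eqref{eq:range}, and put $\lambda:=(80\pi\alpha)^{-1}$. Split the velocity as $u_t=v_t+w_t$, where
\begin{equation}
\label{eq:split}
v_t:=\begin{cases}\Pi_{\le h/3}u_t&\text{if }\|u_t\|_\A\le\lambda,\\0&\text{otherwise.}\end{cases}
\end{equation}
Then
\begin{equation}
\label{eq:approx}
\mu_{N_0,R}\big(B^\nu_{h,\alpha}\cap[h,\infty)\big)\le\frac{160\pi}\gamma\,\E\|w_0\|_\A.
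\end{equation}
\end{theorem}

\begin{remark}
By dominated convergence, the right-hand side of~\eqref{eq:approx} tends to $0$ as $h\to\infty$ and $\alpha\to0$ whenever $\E\|u_0\|_\A<\infty$. Thus a first moment in $H^\sigma$ for some $\sigma>1+d/2$ is enough for~\eqref{eq:annulus} to hold at most radii. The corresponding conclusion in~\cite{CR25} uses a second moment and more than $2+d/2$ derivatives.
\end{remark}

The tool behind both theorems concerns the flux of a real scalar $f\in L^2$ through the sphere of radius $s$, driven by a real field $v\in L^2$:
\begin{equation}
\label{eq:flux-def}
F_s(v,f):=-2\int_{\T^d}(\Pi_{\ge s}f)\,v\cdot\nabla\Pi_{<s}f\,\dif x
=-4\pi i\sum_{|j|<s\le|k|}\big(j\cdot\hat v(k-j)\big)\,\hat f(j)\,\overline{\hat f(k)}.
\end{equation}
Note that $F_s$ is linear in $v$.

\begin{theorem}
\label{thm:flux}
For all such $v$ and $f$,
\[
\int_0^\infty|F_s(v,f)|\,\frac{\dif s}s\le4\pi\|v\|_\A\|f\|_{L^2}^2.
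\]
\end{theorem}

\section{Discussion}

\subsection{Background and previous results}

Mixing estimates that are uniform in the diffusivity, such as~\eqref{eq:mix}, were obtained for stochastic Navier--Stokes velocities in~\cite{BBPS21} and for Pierrehumbert's alternating shears in~\cite{CIS24}. Examples in which Fourier mass avoids whole sectors~\cite{BH24,BC26} explain why one sums over directions in~\eqref{eq:annulus}. Cumulative laws with deterministic forcing are proved in~\cite{LM26,BC26}. We know of no earlier proof of the annulus bound other than that of~\cite{CR25}.

Three ideas below come from~\cite{CR25}: estimating the flux~\eqref{eq:flux-def} term by term, stopping at a time of order $\log R$, and averaging over the middle of an annulus. In particular, Proposition~\ref{prop:cross} is a variant of their Proposition~3.2 and Corollary~3.3. Locality of flux in frequency is a classical theme; see for instance~\cite{CCFS08}. Without absolute values, the integral in Theorem~\ref{thm:flux} is formally the rate at which advection changes $\sum_k\log|k|\,|\hat f(k)|^2$. L\'eger~\cite{Leg18} used this functional to bound mixing rates, following the Lagrangian logarithmic estimates of Crippa and De Lellis~\cite{CDL08}. The truncation~\eqref{eq:split} is of the kind familiar from real interpolation.

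\subsection{Overview of the argument and a special case}

Mixing pushes a fixed amount of mass through each sphere in the Batchelor range before a time $T\approx\log R$. Suppose first that $u=v$, so that the velocity has no modes above $h/3$ and $\|u_t\|_\A\le\lambda$. The flux through the middle third of $[r,r+h]$ then involves only the part of $\phi_t$ in that annulus. Applying Theorem~\ref{thm:flux} to this part gives
\[
m^\nu([r,r+h])\ge\frac h{40\pi\lambda r}\qquad\text{for every }r\in[N_0\vee h,R];
\]
this is~\eqref{eq:key} below with $G=0$.

In general, the same computation shows that $v$ cannot carry the required flux across a bad annulus, so $w$ must carry a fixed share of it. Applying Theorem~\ref{thm:flux} to $w$ bounds its total flux, over all radii, by $4\pi T\,\E\|w_0\|_\A$. Hence few annuli are bad.

The proof in~\cite{CR25} keeps the velocity whole. Its weighted flux inequality sees the mass only after convolution with a polynomially decaying kernel. It therefore introduces a second bad set for the convolved mass, bounds that set by H\"older's inequality, and then removes the convolution, controlling the tails with the cumulative upper bound on $m^\nu$. Splitting the velocity makes all of these steps unnecessary, because long jumps in frequency and large amplitudes both end up in $w$.

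\subsection{Necessity of the restrictions}
\label{ss:necessity}

This subsection only justifies Remark~\ref{rem:correction} and the convention $\nu\le\frac12$. It is not used in the proofs.

For $h\ge2$, \eqref{eq:mix} and~\eqref{eq:mass} give the cumulative upper bound of~\cite{BBPS22},
\[
m^\nu([0,2h])\le\int_0^\infty\min\{1,Ch^2e^{-\gamma t}\}\,\dif t\le C\log h.
\]
So for fixed $\alpha$ and large $h$, every radius $1\le r\le\alpha h/(C\log h)$ is bad. These radii make up a fraction $1-o(1)$ of $[N_0,h]$ in logarithmic measure, which is the claimed sharpness of~\eqref{eq:extra}.

Now take any velocity satisfying our assumptions with $\E\|u_0\|^2_{C^{3+(d+1)/2}}<\infty$. Let $p=2$, $q=3$, and $h=R\to\infty$, with $\nu\to0$ fast enough for~\eqref{eq:range}. These choices are allowed in~\cite[Theorem 1.1]{CR25}. For every fixed $\alpha$ we have $\mu_{N_0,R}(B^\nu_{R,\alpha})\to1$. The bound stated there tends to $C^5\alpha\,\E\|u_0\|^2_{C^{3+(d+1)/2}}$, which is less than $1$ for small $\alpha$. The small radii must therefore be excluded.

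Smallness of $\nu$ is implicit in~\cite{CR25}, and it is needed because the upper limit in~\eqref{eq:range} diverges as $\nu\uparrow1$. The energy identity gives $m^\nu([r,\infty))\le(8\pi^2\nu r^2)^{-1}$, so all large radii are bad in that limit.

\section{Proof of the main results}

We begin with the flux bound.

\begin{proof}[Proof of Theorem~\ref{thm:flux}]
Since $|j|<s$ in~\eqref{eq:flux-def},
\[
\frac{|F_s(v,f)|}s\le4\pi\sum_{|j|<s\le|k|}|\hat v(k-j)|\,|\hat f(j)|\,|\hat f(k)|.
\]
A given pair $(j,k)$ appears only for $s\in(|j|,|k|]$, an interval of length at most $|k-j|$. Integrating in $s$, writing $l=k-j$, and applying Cauchy--Schwarz in $j$, we get
\[
\int_0^\infty|F_s(v,f)|\,\frac{\dif s}s\le4\pi\sum_l|l|\,|\hat v(l)|\sum_j|\hat f(j)|\,|\hat f(j+l)|\le4\pi\|v\|_\A\|f\|_{L^2}^2.\qedhere
\]
\end{proof}

The next proposition is the only step that uses mixing.

\begin{proposition}
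\label{prop:cross}
Let $R$ satisfy~\eqref{eq:range} and let $T:=3\gamma^{-1}\log R$. Then, for all $N_0<s\le2R$,
\[
\E\int_0^T|F_s(u_t,\phi_t)|\,\dif t\ge\frac12.
\]
\end{proposition}

\begin{proof}
Test~\eqref{eq:unforced} against the trigonometric polynomial $\Pi_{<s}\phi_t$. As $u_t$ is divergence-free,
\[
\int_0^TF_s(u_t,\phi_t)\,\dif t=\|\Pi_{<s}g\|_{L^2}^2-\|\Pi_{<s}\phi_T\|_{L^2}^2-2\nu\int_0^T\|\nabla\Pi_{<s}\phi_t\|_{L^2}^2\,\dif t.
\]
The first term on the right is at least $\frac34$, since $s>N_0$. The second has expectation at most $Cs^2Ke^{-\gamma T}\le CR^{-1}$, by~\eqref{eq:mix}. The third is at most $8\pi^2\nu s^2T\le C\nu R^2\log R$. If the constant in~\eqref{eq:range} is $C_0\ge2$, then $C_0\le R\le\nu^{-1/2}$ and $\nu R^2\log R\le C_0^{-2}$. For $C_0$ large, the last two bounds thus add up to at most $\frac14$.
\end{proof}

We now apply Theorem~\ref{thm:flux} once to each part of the velocity.

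\begin{proof}[Proof of Theorem~\ref{thm:approx}]
With $T$ as in Proposition~\ref{prop:cross}, let $G(s):=\E\int_0^T|F_s(w_t,\phi_t)|\,\dif t$. Theorem~\ref{thm:flux}, the bound $\|\phi_t\|_{L^2}\le1$, and stationarity give
\begin{equation}
\label{eq:budget}
\int_0^\infty G(s)\,\frac{\dif s}s\le4\pi T\,\E\|w_0\|_\A.
\end{equation}

Fix $r\in[N_0\vee h,R]$ and let $I_r:=[r+h/3,r+2h/3]\subseteq(N_0,2R]$. For $s\in I_r$, every nonzero term of $F_s(v_t,\phi_t)$ has $|j|<s\le|k|$ and $|k-j|\le h/3$. This forces $|j|,|k|\in[r,r+h]$, and so
\[
F_s(u_t,\phi_t)=F_s(v_t,\Pi_{[r,r+h]}\phi_t)+F_s(w_t,\phi_t).
\]
Insert this in Proposition~\ref{prop:cross} and integrate over $I_r$ against $\dif s/s$. For the first term use Theorem~\ref{thm:flux}, the bound $\|v_t\|_\A\le\lambda$, and~\eqref{eq:mass}. Since $s\le5r/3$ on $I_r$, the result is
\begin{equation}
\label{eq:key}
\frac h{10r}\le\frac12\int_{I_r}\frac{\dif s}s\le4\pi\lambda\,m^\nu([r,r+h])+\int_{I_r}G(s)\,\frac{\dif s}s.
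\end{equation}

If $r$ lies in $E:=B^\nu_{h,\alpha}\cap[N_0\vee h,R]$, the first term on the right is at most $4\pi\lambda\alpha h/r=h/(20r)$, so the second is at least $h/(20r)$. Integrate this over $r\in E$. Each $s$ belongs to $I_r$ for a set of $r$ of length $h/3$, so by~\eqref{eq:budget},
\[
\frac h{20}\int_E\frac{\dif r}r\le\frac h3\int_0^\infty G(s)\,\frac{\dif s}s\le\frac{4\pi h\log R}\gamma\,\E\|w_0\|_\A.
\]
We may assume $R\ge N_0^2$ in~\eqref{eq:range}. Then $\log R\le2\log(R/N_0)$, and~\eqref{eq:approx} follows.
\end{proof}

It remains to estimate $\|w_0\|_\A$ by a H\"older norm of $u_0$.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $M:=\|u_0\|_{C^{q+(d+1)/2}}$, $n:=\lfloor q+(d+1)/2\rfloor$, and $|l|_\infty:=\max_i|l_i|$. Since $q-1\le n-(d+1)/2$, Cauchy--Schwarz and Parseval give
\[
\sum_{l\ne0}|l|_\infty^{q-1}|\hat u_0(l)|\le\Big(\sum_{l\ne0}|l|_\infty^{-d-1}\Big)^{1/2}\Big(\sum_{i=1}^d\|\partial_i^nu_0\|_{L^2}^2\Big)^{1/2}\le CM.
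\]
As $q\ge2$ and $|l|\le\sqrt d\,|l|_\infty$, there is a constant $C_1$, depending only on $d$, such that
\[
\|u_0\|_\A\le C_1M\qquad\text{and}\qquad\|\Pi_{>h/3}u_0\|_\A\le(3\sqrt d/h)^{q-2}C_1M.
\]
If $C_1M\le\lambda$, then $w_0=\Pi_{>h/3}u_0$. If $C_1M>\lambda$, then $\|w_0\|_\A\le\|u_0\|_\A\le C_1M\le(C_1M)^p\lambda^{1-p}$. In both cases,
\[
\|w_0\|_\A\le(3\sqrt d/h)^{q-2}\lambda+(C_1M)^p\lambda^{1-p}.
\]
Taking expectations and recalling that $\lambda=(80\pi\alpha)^{-1}$, we obtain~\eqref{eq:general} from Theorem~\ref{thm:approx}.

Finally, suppose $M\le D$ almost surely and $\alpha=C^{-1}D^{-1}$ with $C\ge80\pi C_1$. Then only the first case occurs, so $\|w_0\|_\A\le(3\sqrt d/h)^{q-2}C_1D$, and Theorem~\ref{thm:approx} gives~\eqref{eq:as}.
\end{proof}

{\small
\begin{thebibliography}{BBPS22}

\bibitem[Bat59]{Bat59}
G.~K. Batchelor.
Small-scale variation of convected quantities like temperature in turbulent fluid. Part~1.
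\emph{J. Fluid Mech.}, 5:113--133, 1959.

\bibitem[BBPS21]{BBPS21}
J.~Bedrossian, A.~Blumenthal, and S.~Punshon-Smith.
Almost-sure enhanced dissipation and uniform-in-diffusivity exponential mixing for advection-diffusion by stochastic Navier--Stokes.
\emph{Probab. Theory Related Fields}, 179:777--834, 2021.

\bibitem[BBPS22]{BBPS22}
J.~Bedrossian, A.~Blumenthal, and S.~Punshon-Smith.
The Batchelor spectrum of passive scalar turbulence in stochastic fluid mechanics at fixed Reynolds number.
\emph{Comm. Pure Appl. Math.}, 75:1237--1291, 2022.

\bibitem[BC26]{BC26}
A.~Blumenthal and W.~Cooperman.
Sparse power spectrum for passive scalars under Pierrehumbert flow.
arXiv:2610.31241, 2026.

\bibitem[BH24]{BH24}
A.~Blumenthal and M.~K. Huynh.
Sparsity of Fourier mass of passively advected scalars in the Batchelor regime.
arXiv:2410.05473, 2024.

\bibitem[CCFS08]{CCFS08}
A.~Cheskidov, P.~Constantin, S.~Friedlander, and R.~Shvydkoy.
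Energy conservation and Onsager's conjecture for the Euler equations.
\emph{Nonlinearity}, 21:1233--1252, 2008.

\bibitem[CDL08]{CDL08}
G.~Crippa and C.~De~Lellis.
Estimates and regularity results for the DiPerna--Lions flow.
\emph{J. Reine Angew. Math.}, 616:15--46, 2008.

\bibitem[CIS24]{CIS24}
W.~Cooperman, G.~Iyer, and S.~Son.
A Harris theorem for enhanced dissipation, and an example of Pierrehumbert.
arXiv:2403.19858, 2024.

\bibitem[CR25]{CR25}
W.~Cooperman and K.~Rowan.
Fourier mass lower bounds for Batchelor-regime passive scalars.
arXiv:2503.05885, 2025. Numbering and comments refer to the March 2025 arXiv version.

\bibitem[L\'eg18]{Leg18}
F.~L\'eger.
A new approach to bounds on mixing.
\emph{Math. Models Methods Appl. Sci.}, 28:829--849, 2018.

\bibitem[LM26]{LM26}
K.~L. Liss and J.~C. Mattingly.
The Batchelor spectrum for a deterministically driven passive scalar.
arXiv:2603.08904, 2026.

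\end{thebibliography}
}

\end{document}
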